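# Proxy Data as a Regression Sample: Equivalence and the Limits of Summary Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression in genetics often relies on proxy data: marginal statistics from $n$ individuals and a covariance matrix from a separate panel of $\tilde n$ individuals. We identify this statistical experiment for Gaussian designs. An explicit randomization turns proxy data into $\tilde n$ independent observations from an ordinary Gaussian linear model. The new coefficient vector is proportional to the original one, and the signal-to-noise ratio is asymptotically $nh^2/\tilde n$, where $h^2$ is the heritability. The total variation error vanishes uniformly in the dimension $p$, the covariance matrix and the coefficients. The construction can be reversed up to a vanishing rescaling of the coefficients. For an arbitrary phenotype with bounded kurtosis, including a binary one, its output is contiguous to the same linear model. We then show that a better covariance summary cannot repair the information loss. Any phenotype-independent summary of the genotypes with $o(p\min\{n,p\})$ bits adds asymptotically no information about a typical coefficient, beyond the population covariance. This order of size is sharp.

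## 1. Introduction

Most analysts of a genome-wide association study (GWAS) never see the participants' records. They work with one marginal statistic per variant, and they borrow the correlations between variants, called linkage disequilibrium (LD), from a reference panel. The theory for this practice has been built one procedure at a time, and summary-level data feature in a recent survey of open problems in high-dimensional statistics (Maleki et al., 2026). This paper determines what such data amount to, and whether a different LD summary could recover what they lose.

### 1.1 Problem formulation

Let $X\in\mathbb R^{n\times p}$, with rows $x_i$, hold the genotypes of the participants, and let $y\in\mathbb R^n$ hold their phenotypes. We start from the model
$$y_i=x_i^\top\beta+\epsilon_i. \tag{1}$$
The analyst observes $\widehat S=X^\top y/n$, the norm $\|y\|$, and the matrix $\widetilde\Sigma=\tilde X^\top\tilde X/\tilde n$ of an independent panel $\tilde X\in\mathbb R^{\tilde n\times p}$. Following Li, Cai and Li (2022), we call these *proxy data*. The in-sample matrix $\widehat\Sigma=X^\top X/n$ is not observed. With $\Sigma$ the population covariance, write
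$$M=\mathbb Ey_i^2,\quad \theta=\frac{\beta}{\sqrt M},\quad \mu=\Sigma\theta,\quad h^2=\theta^\top\Sigma\theta,\quad U=\frac{X^\top y}{\|y\|},\quad N=\frac{n\tilde n}{n+\tilde n}.$$
Here $h^2$ is the heritability and $U$ is the vector of marginal $z$-scores.

Li, Cai and Li found that sparse estimation and inference are governed by
$$\gamma_{n,\tilde n}=M+(n/\tilde n)\,\beta^\top\Sigma\beta$$
in place of the noise variance $\sigma^2$. A loss remains even when $\tilde n=\infty$, and it caps the power of their tests. Two questions follow. What can be done with proxy data in an arbitrary statistical problem? Is the loss caused by the external panel, or by the act of summarizing?

### 1.2 Motivating applications

The first question matters because methods such as cross-validation need individual observations. Li, Cai and Li name tuning, heteroscedasticity, misspecification and classification as open difficulties.

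The second question concerns data sharing. A biobank can publish one file describing its genotypes, to be reused for every trait. The file might be a banded or low-rank version of $\widehat\Sigma$, a random sketch, or a set of synthetic genomes. One would like to know how large it must be to help.

### 1.3 Main results and our contribution

First, we show that proxy data are an ordinary regression sample in a different form. Theorem 2.1 converts them into $\tilde n$ independent observations from a Gaussian linear model with coefficient proportional to $\beta$. Theorem 2.2 converts back, up to a factor $1+o(1)$ in $\beta$. Neither result restricts $p$, the sparsity, or the eigenvalues of $\Sigma$. Procedures and lower bounds therefore pass between the two settings.

Second, the conversion does not require the linear model. For any phenotype with bounded kurtosis, every event of vanishing probability under the Gaussian linear model also has vanishing probability for the converted data (Theorem 2.3). This again holds in every dimension.

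Third, the loss is unavoidable. Give the analyst $\Sigma$, the marginal statistics, the phenotypes, and any file of $o(p\min\{n,p\})$ bits computed from $X$. The local information about a typical coefficient is still proportional to $n/M$ rather than $n/\sigma^2$ (Theorem 4.1). When $p\ge n$, a useful file must be of the same order of size as the raw genotypes.

### 1.4 Related literature

Penalized regression with a reference panel goes back to Mak et al. (2017) and Huang et al. (2018). Li, Cai and Li (2022) obtained minimax rates and debiased estimators under sparsity. Frostig and Heller (2022) treated fixed dimension. Su et al. (2024) derived the exact risks of panel-based Lasso and ridge estimators in the proportional regime. Zhu and Stephens (2017) proposed a Gaussian working likelihood for the marginal statistics.

Zhao et al. (2021) split summary statistics by adding noise, and Su et al. (2025) justified such splitting asymptotically for linear estimators. Chen et al. (2024) and Dharamshi et al. (2025) regenerate observations from a Gram matrix, a device that we use in Step 1 below. To our knowledge, no earlier work identifies the proxy experiment with a regression experiment.

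Our comparison is in the sense of Le Cam, as in Brown and Low (1996), and is constructive, as are the reductions of Brennan et al. (2018) and Lou et al. (2025). Reading a regression in the reverse direction is the classical link with discriminant analysis (Fisher, 1936; Mai et al., 2012). Our stopping rule is an embedding of Skorokhod type.

Lower bounds for sketches are known for inner products (Alon and Klartag, 2017) and for regression (Pilanci and Wainwright, 2016; Mai et al., 2023). Theorem 4.1 allows both an arbitrary encoding of $X$ and exact knowledge of $X^\top y$. Its proof adapts the pinning argument of Montanari (2008) and Raghavendra and Tan (2012).

### 1.5 Organization and notation

Section 2 gives the construction and the equivalence theorems. Section 3 derives consequences for estimation, tuning and inference. Section 4 treats arbitrary LD summaries, and Section 5 discusses limitations. All proofs are in the Supplement.

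We write TV, KL and $\mathcal I$ for total variation distance, relative entropy and mutual information. The law of $V$ is $\mathcal L(V)$, and $\mathbb G=N(0,I_p)$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|v\|_\Sigma^2=v^\top\Sigma v$. The projection onto a subspace $V$ is $P_V$, and $P_V^\perp=I-P_V$. The constant $C$ is universal unless stated otherwise.

## 2. Equivalence of proxy data and individual data

### 2.1 A synthetic regression sample

**Condition 2.1 (Gaussian designs).** The rows of $X$ and $\tilde X$ are independent $N(0,\Sigma)$ vectors, and $\Sigma$ is positive definite.

**Condition 2.2 (Gaussian noise).** Model (1) holds with $\epsilon\sim N(0,\sigma^2I_n)$ independent of the designs, and $\sigma>0$.

Fix $\eta\in(0,1)$ and put $\kappa=(1-\eta)\sqrt{n/\tilde n}$. Let $Q^m_{\theta,\Sigma}$ be the law of $m$ independent pairs with
$$y^*\sim N(0,1),\qquad x^*\mid y^*\sim N(\kappa y^*\mu,\Sigma). \tag{2}$$
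By the Sherman–Morrison formula, this is the Gaussian linear model $y^*=x^{*\top}\beta^*+\epsilon^*$ with
$$x^*\sim N(0,\Sigma+\kappa^2\mu\mu^\top),\qquad \beta^*=\frac{\kappa\,\theta}{1+\kappa^2h^2},\qquad \sigma_*^2=\frac1{1+\kappa^2h^2}. \tag{3}$$
Thus $\beta^*$ is a positive multiple of $\beta$, and $\theta=\beta^*/(\kappa\sigma_*^2)$. The signal-to-noise ratio is $\kappa^2h^2$. Conversely, every nondegenerate Gaussian linear model with unit response variance and signal-to-noise ratio below $\kappa^2$ has the form (3).

The following construction uses only $U$, $\widetilde\Sigma$ and the sample sizes.

1. Choose $F\in\mathbb R^{\tilde n\times p}$ with $F^\top F=\tilde n\widetilde\Sigma$, and draw a uniformly distributed orthogonal matrix $O$. Let $\tilde x_1,\dots,\tilde x_{\tilde n}$ be the rows of $OF$.
2. Draw $y^*\sim N(0,I_{\tilde n})$ and a standard Brownian motion $B$. Set
$$T=\kappa\|y^*\|,\qquad \tau=\inf\{t\ge0:\ T+B_t\le\sqrt{2nt}\},\qquad a=\min\{\sqrt{2\tau},1\}.$$
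3. Set $W=aU+\sqrt{1-a^2}\,\tilde x_1$.
4. Take an orthogonal matrix $H$ that depends only on $y^*$ and has first column $y^*/\|y^*\|$. Return $y^*$ and $X^*=H\,(W,\tilde x_2,\dots,\tilde x_{\tilde n})^\top$.

Steps 2 and 3 deal with the main obstacle. The covariance of $U$ falls short of $\Sigma$ by a rank-one term in the unknown direction $\mu$, and this discrepancy does not vanish as $n$ grows. However, the mean of $U$ points in the same direction. A random weight $a$ therefore adds variance along $\mu$ without our knowing $\mu$. The hitting time supplies exactly the missing amount.

### 2.2 The equivalence theorems

**Theorem 2.1 (From proxy data to individual data).** Assume Conditions 2.1 and 2.2. For all $n,\tilde n,p,\Sigma,\beta,\sigma$ and $\eta\in(0,1)$,
$$\mathrm{TV}\big(\mathcal L(X^*,y^*),\,Q^{\tilde n}_{\theta,\Sigma}\big)\le\delta_1:=\frac{C}{\sqrt n}+e^{-\eta^2N/2}.$$

The choice $\eta=\sqrt{\log N/N}$ gives $\delta_1\le C/\sqrt N$ and $\kappa^2\sim n/\tilde n$. The bound concerns the joint law of the entire sample.

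The theorem explains the findings of Li, Cai and Li (2022). If $y^*$ is rescaled so that its coefficient is $\beta$, the noise variance becomes
$$M/\kappa^2+\beta^\top\Sigma\beta\ \sim\ (\tilde n/n)\,\gamma_{n,\tilde n}.$$
With $\tilde n$ observations and sparsity $s$, the familiar Lasso rate then reads $\gamma_{n,\tilde n}s\log p/n$. The familiar condition for debiasing reads $s\log p\ll\sqrt{\tilde n}$. The signal-to-noise ratio can never exceed $n/\tilde n$, which accounts for the cap on power.

For the converse, let $P_{\theta,\Sigma}$ be the law of $(\widehat S,\|y\|,\widetilde\Sigma)$ under Conditions 2.1 and 2.2 when $M=1$.

**Theorem 2.2 (From individual data to proxy data).** Let $\eta\in(0,1/3)$. There are a randomized map $\mathcal K$ and a probability measure $\pi$ on $[1-3\eta,1-\eta]$, neither depending on $(\theta,\Sigma)$, such that whenever $h<1$,
$$\mathrm{TV}\Big(\mathcal KQ^{\tilde n+2}_{\theta,\Sigma},\ \int P_{c\theta,\Sigma}\,\pi(dc)\Big)\le\frac{C}{\sqrt n\,\max\{1-h^2,\eta\}}+3e^{-\eta^2N/2}.$$

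With $\eta=\sqrt{\log N/N}$, the bound is at most $C/\sqrt{\log N}$ over the whole parameter space. It is of order $N^{-1/2}$ when $h$ is bounded away from one.

**Remark 2.1 (The rescaling is necessary).** Take $p=1$, $\Sigma=1$ and $\eta\to0$, and test a fixed $\theta\ne0$ against $\theta+t/\sqrt n$. The regression problem converges to a Gaussian shift of size $t$. By (7) below, the proxy problem converges to a shift of size $t/\sqrt{1-\theta^2}$. Proxy data thus say slightly more about the overall scale of $\theta$. Theorem 2.2 shows that this one scalar is the only difference.

### 2.3 General phenotypes

We now drop model (1).

**Condition 2.3 (Arbitrary phenotype).** The pairs $(x_i,y_i)$ are i.i.d. and independent of the panel, whose rows are i.i.d. $N(0,\Sigma)$. For a constant $K$, the law of $x_i$ has density at most $K$ with respect to $N(0,\Sigma)$, and $0<\mathbb Ey_i^4\le KM^2<\infty$.

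The dependence of $y_i$ on $x_i$ is unrestricted. The density bound permits oversampling of cases for a disease whose prevalence is bounded below. Define $\theta=\Sigma^{-1}\mathbb E[x_iy_i]/\sqrt M$. For Gaussian $x_i$, this is the standardized best linear predictor. In a logistic or other single-index model, $\theta$ is proportional to the index vector (Brillinger, 1983). That remains true when sampling depends on the outcome.

**Theorem 2.3 (Contiguity for arbitrary phenotypes).** Fix $\eta\in(0,1)$ and $K$, and let $n,\tilde n\to\infty$. Let $p$, $\Sigma$ and the law of $(x_i,y_i)$ vary arbitrarily subject to Condition 2.3. Then, for any events $A_n$,
$$Q^{\tilde n}_{\theta,\Sigma}(A_n)\to0\quad\Longrightarrow\quad\mathbb P\{(X^*,y^*)\in A_n\}\to0.$$

Thus any rate of convergence, exact support recovery guarantee or limiting loss that holds with probability tending to one in model (3) also holds here. The cost is an arbitrarily small fixed fraction of the GWAS sample size. Binary, heteroscedastic and nonlinear traits need no separate analysis for such statements.

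## 3. Estimation, tuning and inference based on proxy data

### 3.1 Transfer of procedures and lower bounds

Let $\Theta$ be a set of pairs $(\theta,\Sigma)$ with $h<1$ that is closed under $\theta\mapsto c\theta$ for $0<c\le1$. Let $\ell(\theta,\Sigma,d)\in[0,1]$ be a loss function. Write $\mathcal R^{\rm proxy}$ and $\mathcal R^{\rm reg}_m$ for the minimax risks over $\Theta$ under $P_{\theta,\Sigma}$ and $Q^m_{\theta,\Sigma}$. Let $\omega$ be the supremum of $|\ell(c\theta,\Sigma,d)-\ell(\theta,\Sigma,d)|$ over $\Theta$, all decisions $d$, and $c\in[1-3\eta,1]$.

**Corollary 3.1 (Minimax risks).** If $N\ge2$ and $\eta=\sqrt{\log N/N}<1/3$, then
$$\mathcal R^{\rm proxy}\le\mathcal R^{\rm reg}_{\tilde n}+\frac C{\sqrt N},\qquad \mathcal R^{\rm reg}_{\tilde n+2}\le\mathcal R^{\rm proxy}+\omega+\frac C{\sqrt{\log N}}.$$

We have $\omega=0$ for support recovery, sign recovery, tests of $\beta_j=0$, false discovery proportions, and the correlation of a score with the genetic value.

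Individual procedures transfer in the same way. For example, $\beta_j=0$ if and only if $\beta_j^*=0$. If $\Sigma$ has eigenvalues bounded above and below and $nh^2\lesssim\tilde n$, then so does the covariance in (3). The test of Javanmard and Montanari (2014), which needs no sparse precision matrix, can then be run on $(X^*,y^*)$.

### 3.2 Validation of polygenic scores

For a weight vector $v\neq0$, let $\rho(v)=v^\top\mu/\|v\|_\Sigma$. This is the correlation between $x^\top v$ and the phenotype of a new individual from the real population.

Hold out $m\ge2$ synthetic observations $(X_V^*,y_V^*)$. Compute nonzero weights $v_1,\dots,v_J$ from the remaining observations by any methods. Let $t_j$ be the $t$-statistic for regressing $X_V^*v_j$ on $y_V^*$ without an intercept, and let $\hat\jmath$ maximize $t_j$.

**Corollary 3.2 (Hold-out validation).** Assume Conditions 2.1 and 2.2, and let $\eta\le1/2$.

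(a) Treat $t_j$ as noncentral $t$ with $m-1$ degrees of freedom and noncentrality $\kappa\|y_V^*\|\rho(v_j)$. The resulting level $1-\alpha$ interval covers $\rho(v_j)$ with probability at least $1-\alpha-\delta_1$.

(b) If $m\ge C\log(2J/\alpha)$, then with probability at least $1-\alpha-\delta_1$,
$$\rho(v_{\hat\jmath})\ge\max_j\rho(v_j)-C\sqrt{\frac{\tilde n}{m}\cdot\frac{\log(2J/\alpha)}{N}}.$$

This gives finite-sample tuning and accuracy assessment for arbitrary learning algorithms, with unknown $\Sigma$ and no individual-level validation data.

## 4. Limits of any LD summary

### 4.1 Local information

An *LD file of rate $b$* is a random object $L$ generated from $X$ alone, possibly with extra randomness, such that
$$\mathcal I(X;L)\le pb.$$
Any file with at most $b$ bits per variant qualifies. The encoding may use $\Sigma$, $\sigma$ and the prior below, and its computation is unrestricted. The analyst knows $\Sigma$ and $\sigma$ and observes
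$$D=(L,\widehat S,y).$$
Let $P^D_\beta$ be the law of $D$, and let $\dot\ell_D(\beta)$ be its score.

A file designed for one known $\beta$ could simply store $\widehat\Sigma\beta$. The next condition says that the file is made before the trait is chosen.

**Condition 4.1 (Unknown genetic background).** The variance $\sigma^2$ is fixed. The vector $\beta$ is drawn from a prior $\Pi$, independently of $(X,L,\epsilon)$, and $\mathbb E[\Sigma^{1/2}\beta\beta^\top\Sigma^{1/2}]\preceq(K/p)I_p$ for a constant $K$.

For $\Sigma=I_p$, this covers a single large effect at a uniformly random position. It also covers sparse effects with random positions and signs, and polygenic priors. In this section $M=\beta^\top\Sigma\beta+\sigma^2$ is a function of $\beta$.

**Theorem 4.1 (Small files add no local information).** Assume Conditions 2.1, 2.2 and 4.1. Suppose that $\min\{n,p\}\to\infty$ and $b=o(\min\{n,p\})$. Then
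$$\mathbb E\Big\|\Sigma^{-1/2}\Big\{\dot\ell_D(\beta)-\frac nM(\widehat S-\Sigma\beta)\Big\}\Big\|^2=o(np). \tag{4}$$
Moreover, for any deterministic directions with $\|\Sigma^{1/2}(d_1,\dots,d_p)\|\le K$ and any fixed $t\in\mathbb R$,
$$\frac1p\sum_{j=1}^p\mathbb E\left|\frac{dP^D_{\beta+td_j/\sqrt n}}{dP^D_\beta}-\exp\Big\{\frac{t\sqrt n\,d_j^\top(\widehat S-\Sigma\beta)}{M}-\frac{t^2\|d_j\|_\Sigma^2}{2M}\Big\}\right|\to0. \tag{5}$$

The file appears in neither approximation. With individual data, the information in direction $d_j$ is $n\|d_j\|^2_\Sigma/\sigma^2$. With any small file it is, to first order, $n\|d_j\|^2_\Sigma/M$. An average over $j$ is necessary, because a file may store a few rows of $\widehat\Sigma$.

**Proposition 4.1 (Sharpness).** For each $\varepsilon\in(0,1)$ there is a file of rate $C\min\{n,p\}\log(2/\varepsilon)$ from which a matrix $\check\Sigma$ can be computed such that, for every $\beta$,
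$$\mathbb E\|\Sigma^{-1/2}n(\check\Sigma-\widehat\Sigma)\beta\|^2\le C\varepsilon^2np\,\|\beta\|^2_\Sigma.$$

Such a file reproduces the individual-level score $n(\widehat S-\widehat\Sigma\beta)/\sigma^2$ with relative error $O(\varepsilon\|\beta\|_\Sigma/\sigma)$. The order $\min\{n,p\}$ in Theorem 4.1 therefore cannot be increased.

### 4.2 Power analysis and prediction

**Corollary 4.1 (Power).** In Theorem 4.1, let $\Sigma=I_p$ and let $M$ be nonrandom with limit $M_0$. For each $j$, let $\phi_j(D,\beta)$ be any level $\alpha$ test of $\beta$ against $\beta+te_j/\sqrt n$, where $t>0$. Its power, averaged over $j$ and $\Pi$, is at most
$$\Phi\big(t/\sqrt{M_0}-\Phi^{-1}(1-\alpha)\big)+o(1).$$

Suppose there are $s$ effects of size $t/\sqrt n$ with random positions and signs, where $s=o(p)$ and $s/n\to\lambda>0$. Then $t/\sqrt{M_0}<\lambda^{-1/2}$ for every $t$. So the cap on power found by Li, Cai and Li for one test holds for every test and every small file. It holds even when all other coefficients are known.

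For prediction, put $M_0=\mathbb EM$. Let $\widehat\beta^{(ss)}$ be the mean of the probability measure proportional to
$$\exp\Big\{\frac n{M_0}\Big(v^\top\widehat S-\frac12v^\top\Sigma v\Big)\Big\}\,\Pi(dv). \tag{6}$$
This estimator ignores $L$.

**Corollary 4.2 (Prediction).** In Theorem 4.1, suppose that $\mathbb E|M-M_0|\to0$ and that one of the following holds.

(i) $\Pi$ has a log-concave density.

(ii) $\Sigma=I_p$, $p\asymp n$, and the $\sqrt n\beta_j$ are i.i.d. from a fixed centered law $\pi_0$ with finite support.

Then every estimator $\widehat\beta(D)$ satisfies
$$\mathbb E\|\widehat\beta-\beta\|_\Sigma^2\ge\mathbb E\|\widehat\beta^{(ss)}-\beta\|_\Sigma^2-o(p/n).$$

Take $\Sigma=I_p$, $p\asymp n$ and an isotropic Gaussian prior. The explained fraction of phenotypic variance for $\widehat\beta^{(ss)}$ is then asymptotically $h^2/\{1+p/(nh^2)\}$, the formula of Daetwyler et al. (2008). No small LD file can improve on it.

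## 5. Discussion

Under Gaussian designs, proxy data are a regression sample whose size is set by the panel and whose signal-to-noise ratio is set by the GWAS. Their loss relative to individual data is shared by every phenotype-independent summary that is much smaller than the genotypes or their Gram matrix. Theorem 4.1 does not cover summaries computed with the phenotype in hand, such as statistics adjusted by a fitted polygenic model. These remain a way to avoid the loss.

The results have limitations. The panel must be Gaussian and drawn from the right population, and we prove nothing for discrete genotypes. Prior knowledge about $\Sigma$, such as banding, becomes knowledge about the covariance of $x^*$ given $y^*$. When $nh^2\gg\tilde n$, the design in (3) has one large eigenvalue, which an imported result must allow. Theorem 2.3 gives contiguity, so it does not by itself calibrate a fixed-level test under misspecification. Theorem 4.1 concerns bounded signal-to-noise ratios, and it leaves open the best small file when $\Sigma$ is unknown.

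## Supplement: Proofs

We use the following standard facts.

**(F1)** An $l$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\mathbb P(f-\mathbb Ef>t)\le e^{-t^2/(2l^2)}$. Also $\sqrt{m-1}\le\mathbb E\chi_m\le\sqrt m$.

**(F2)** $\mathrm{TV}(N(0,v),N(0,v_0))\le\frac32|v/v_0-1|$ (Devroye et al., 2018).

**(F3)** If $Q$ is $\lambda$-strongly log-concave, then
$$W_2^2(P,Q)\le\frac2\lambda\mathrm{KL}(P\|Q)\le\frac1{\lambda^2}\,\mathbb E_P\Big\|\nabla\log\frac{dP}{dQ}\Big\|^2.$$
These are the Talagrand and logarithmic Sobolev inequalities (Bakry et al., 2014).

**(F4)** For independent centered vectors $V_i$ and $\sum c_i^2=1$, we have $\mathrm{KL}(\sum c_iV_i\|\mathbb G)\le\sum c_i^2\,\mathrm{KL}(V_i\|\mathbb G)$. This is the Shannon–Stam inequality (Dembo et al., 1991).

**(F5)** Let $\mathsf T_\alpha f(x)=\mathbb Ef(\alpha x+\sqrt{1-\alpha^2}g)$ with $g\sim\mathbb G$, and let $f^\star=\sup_{0\le\alpha<1}\mathsf T_\alpha|f|$. Then $\|f^\star\|_{L^2(\mathbb G)}\le C_0\|f\|_{L^2(\mathbb G)}$, where $C_0\ge1$ does not depend on $p$ (Stein, 1970, Chapter III).

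### S.1 Proof of Theorem 2.1

Two $\tilde n\times p$ matrices with the same Gram matrix differ by an orthogonal factor on the left. Hence $OF$ has the law of $O\tilde X$. The rows in Step 1 are therefore i.i.d. $N(0,\Sigma)$ and independent of $(X,y)$.

Given $y$, the rows of $X$ are independent $N(y_i\mu/\sqrt M,\ \Sigma-\mu\mu^\top)$. Thus
$$U=R\mu+\xi,\qquad R=\|y\|/\sqrt M\sim\chi_n,\qquad \xi\sim N(0,\Sigma-\mu\mu^\top), \tag{7}$$
with $R$ and $\xi$ independent.

We may assume $n\ge5$. The log-densities of $\chi_n$ and $N(\sqrt n,1/2)$ have derivatives that differ by $\{(r-\sqrt n)^2-1\}/r$. By (F1), the numerator has bounded moments under $\chi_n$, and $\mathbb ER^{-4}=1/\{(n-2)(n-4)\}$. By Cauchy–Schwarz, the relative Fisher information is at most $C/n$. So (F3) and Pinsker's inequality allow us to replace $R$ by $N(\sqrt n,1/2)$ at a total variation cost of $C/\sqrt n$. After this replacement,
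$$U\sim N(\sqrt n\,\mu,\ \Sigma-\mu\mu^\top/2).$$

Let $\tau'=\min\{\tau,1/2\}=a^2/2$. Given $y^*$ and $a$, we have $W\sim N(a\sqrt n\,\mu,\ \Sigma-\tau'\mu\mu^\top)$. By the strong Markov property, $B_1-B_{\tau'}$ is $N(0,1-\tau')$ given $y^*$ and the path up to time $\tau'$. Hence, jointly with $y^*$, the vector $W$ has the law of
$$a\sqrt n\,\mu+(B_1-B_{\tau'})\mu+\xi',$$
where $\xi'\sim N(0,\Sigma-\mu\mu^\top)$ is independent of the rest.

On $\{\tau\le1/2\}$ we have $a\sqrt n=T+B_\tau$, so this vector equals
$$W^\circ=(T+B_1)\mu+\xi'.$$
Given $y^*$, the vector $W^\circ$ is exactly $N(T\mu,\Sigma)$.

If $\tau>1/2$, then $T+B_{1/2}>\sqrt n$. This variable has mean at most $(1-\eta)\sqrt n$. As a function of standard Gaussians, its squared Lipschitz constant is $\kappa^2+1/2\le n/N$. By (F1),
$$\mathbb P(\tau>1/2)\le e^{-\eta^2N/2}. \tag{8}$$

Finally, with $W^\circ$ in place of $W$, Step 4 returns
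$$H(Te_1\mu^\top+E)=\kappa y^*\mu^\top+HE,$$
where $E$ has i.i.d. $N(0,\Sigma)$ rows and is independent of $y^*$. The same is true of $HE$, which gives (2). ∎

### S.2 Proof of Theorem 2.2

Given a sample from $Q^{\tilde n+2}_{\theta,\Sigma}$, multiply $X^*$ by $H^\top$, with $H$ as in Step 4, and put $T=\kappa\|y^*\|$. Given $y^*$, the rows are independent. The first is $W\sim N(T\mu,\Sigma)$, and the other $\tilde n+1$ are $N(0,\Sigma)$. Use $\tilde n$ of these to form $\widetilde\Sigma$, and call the last one $\tilde x_0$.

Let $c_0=1-2\eta$. Draw $R\sim\chi_n$ and set
$$a=\min\{1,c_0R/T\},\qquad U=aW+\sqrt{1-a^2}\,\tilde x_0.$$
The map $\mathcal K$ returns $(RU/n,\,R,\,\widetilde\Sigma)$.

The variable $c_0R-T$ has mean at most $-\eta\sqrt n$ and squared Lipschitz constant at most $n/N$. So it is positive with probability at most $e^{-\eta^2N/2}$. Up to this error, $U\mid R\sim N(c_0R\mu,\Sigma)$. Equivalently,
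$$U=c_0(R+g)\mu+\xi_{c_0}, \tag{9}$$
where $g\sim N(0,1)$, $\xi_c\sim N(0,\Sigma-c^2\mu\mu^\top)$ and $R$ are independent.

Let $\pi$ be the law of $c=c_0(1+g/\sqrt n)$ conditional on $|g|\le\eta\sqrt n$. By (7), under $\int P_{c\theta,\Sigma}\,\pi(dc)$ we have
$$U=c_0\big(R+gR/\sqrt n\big)\mu+\xi_c.$$
Three changes turn this into (9).

1. Replace $\xi_c$ by $\xi_{c_0}$. After whitening, their laws differ in one direction only. By (F2), the cost is at most $3\,\mathbb E_\pi|c-c_0|/(1-c_0^2h^2)$. Here $\mathbb E_\pi|c-c_0|\le n^{-1/2}$ and $1-c_0^2h^2\ge\max\{1-h^2,\eta\}$.
2. Remove the conditioning on $g$, at cost $2e^{-\eta^2n/2}$.
3. Replace $gR/\sqrt n$ by $g$. By (F2), the cost is at most $\frac32\mathbb E|R^2/n-1|\le C/\sqrt n$.

Adding the errors proves the theorem. ∎

### S.3 Proof of Theorem 2.3

We may assume $\Sigma=I_p$ and $M=1$. Then $\mu=\mathbb E[x_iy_i]$ and $\|\mu\|\le\sqrt K$. Constants may depend on $K$ and $\eta$, but not on $p$.

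*Step 1: rounding the phenotype.* Put $\delta=\eta/2$ and
$$\bar y_i=\delta\big(\lfloor|y_i|/\delta\rfloor+1\big)\,\mathrm{sgn}(y_i),\qquad \alpha_i=y_i/\bar y_i\in[0,1),\qquad \bar x_i=\alpha_ix_i+\sqrt{1-\alpha_i^2}\,g_i,$$
where $\mathrm{sgn}(0)=1$ and the $g_i\sim\mathbb G$ are independent. Then $\mathbb E[\bar y_i\bar x_i]=\mu$. Also $\bar M=\mathbb E\bar y_i^2\in[1,(1+\delta)^2]$ and $\mathbb E\bar y_i^4\le C$.

Let $p_k=\mathbb P(\bar y_i=k)$. For bounded $f$, Cauchy–Schwarz and (F5) give
$$\big|\mathbb E[f(\bar x_i)1\{\bar y_i=k\}]\big|\le\mathbb E[f^\star(x_i)1\{\bar y_i=k\}]\le C_0\sqrt{Kp_k}\,\|f\|_{L^2(\mathbb G)}.$$
So $\mathcal L(\bar x_i\mid\bar y_i=k)$ has a density with respect to $\mathbb G$ whose squared $L^2$ norm is at most $C_0^2K/p_k$. By Jensen's inequality, its relative entropy $D_k$ is at most $\log(C_0^2K/p_k)$.

Since $\log^2u\le16\sqrt u$ for $u\ge1$,
$$\mathbb ED_{\bar y_i}^2\le C\sum_k\sqrt{p_k}\le C\Big\{(1+\bar M)\sum_{k\in\delta\mathbb Z}\frac1{1+k^2}\Big\}^{1/2}\le C.$$
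Consequently $\mathbb E[\bar y_i^2D_{\bar y_i}]\le C$.

*Step 2: the rounded statistic.* Define
$$c_i=\bar y_i/\|\bar y\|,\qquad \bar U=\sum_ic_i\bar x_i,\qquad Y=\bar U-\sqrt{n/\bar M}\,\mu.$$
Let $m_k=\mathbb E[\bar x_i\mid\bar y_i=k]$. Centering this conditional law lowers its relative entropy by $\|m_k\|^2/2$. In particular, $\|m_k\|^2\le2D_k$. Applying (F4) conditionally on $\bar y$ gives
$$\mathrm{KL}\big(\mathcal L(Y\mid\bar y)\,\|\,\mathbb G\big)\le\sum_ic_i^2D_{\bar y_i}+\frac12\Big\|\sum_ic_im_{\bar y_i}-\sqrt{n/\bar M}\,\mu\Big\|^2.$$
The right side is $O_P(1)$, for three reasons. We have $\|\bar y\|^2/n=\bar M+O_P(n^{-1/2})$. The average $n^{-1}\sum\bar y_i^2D_{\bar y_i}$ has bounded mean. The vector $n^{-1/2}\sum(\bar y_im_{\bar y_i}-\mu)$ has bounded mean squared norm.

Let $Z=(y^*,B,\tilde x_2,\dots,\tilde x_{\tilde n})$, which is independent of $(Y,\bar y)$. Apply the inequality $P(A)\le\{\mathrm{KL}(P\|Q)+\log2\}/\log\{1/Q(A)\}$ conditionally on $\bar y$. It shows that $\mathcal L(Y,Z)$ is contiguous to $\mathbb G\otimes\mathcal L(Z)$.

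*Step 3: returning to $W$.* Put $\bar a=\|y\|/\|\bar y\|$. Given $(X,y)$, we have $\bar U\sim N(\bar aU,(1-\bar a^2)I_p)$. Also $\bar a\sqrt{\bar M}=1+O_P(n^{-1/2})$.

By (8), $a\sqrt n-T=O_P(1)$, because it equals $B_\tau$ when $\tau\le1/2$. Moreover $T/\sqrt n\to1-\eta$ in probability. Since $(1-\eta)(1+\delta)<1-\eta/2$, the ratio $\alpha=a/\bar a$ is at most $1-\eta/2$ with probability tending to one.

On that event, given $(X,y,Z)$, the vector $W$ has the law of $\alpha\bar U+\sqrt{1-\alpha^2}g$ with a fresh $g\sim\mathbb G$. Both are $N(aU,(1-a^2)I_p)$. We may therefore write
$$W-T\mu=\alpha Y+\sqrt{1-\alpha^2}\,g+e,\qquad e=\Big(\frac{a\sqrt n}{\bar a\sqrt{\bar M}}-T\Big)\mu,\qquad\|e\|=O_P(1).$$

Let $f_Z(v)$ be the indicator that Step 4, run with $W=T\mu+v$, returns a point of $A_n$. As in S.1,
$$\mathbb E\|f_Z\|^2_{L^2(\mathbb G)}=Q^{\tilde n}_{\theta,\Sigma}(A_n)\to0.$$
By (F5), $f_Z^\star\to0$ in probability under $\mathbb G\otimes\mathcal L(Z)$. By Step 2, $f_Z^\star(Y)\to0$ in probability.

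Finally, apply Cauchy–Schwarz to the likelihood ratio of the Gaussian shift $e$. Conditionally on everything except $g$,
$$\mathbb E_gf_Z(W-T\mu)\le\exp\Big\{\frac{\|e\|^2}{2(1-\alpha^2)}\Big\}\{\mathsf T_\alpha f_Z(Y)\}^{1/2}\le e^{\|e\|^2/\eta}f_Z^\star(Y)^{1/2}=o_P(1).$$
The left side is at most one, so its expectation tends to zero. ∎

### S.4 Proofs for Section 3

*Corollary 3.1.* For the first inequality, apply a regression procedure to the output of Theorem 2.1. For the second, apply a proxy procedure to the output of Theorem 2.2. Each $(c\theta,\Sigma)$ lies in $\Theta$, and replacing $c\theta$ by $\theta$ in the loss costs at most $\omega$. ∎

*Corollary 3.2.* By Theorem 2.1, it suffices to work under (2). Given the training sample and $y_V^*$,
$$X_V^*v_j/\|v_j\|_\Sigma\sim N(\kappa\rho(v_j)y_V^*,\,I_m).$$
Hence $t_j=\{\kappa\|y_V^*\|\rho(v_j)+g_j\}/s_j$, where $g_j\sim N(0,1)$ and $(m-1)s_j^2\sim\chi^2_{m-1}$ are independent. This proves (a).

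Put $l=\log(2J/\alpha)$. With probability at least $1-\alpha$, we have $\|y_V^*\|\ge\sqrt m/2$, $|g_j|\le C\sqrt l$ and $|s_j-1|\le C\sqrt{l/m}\le1/2$ for all $j$. Since $|\rho(v_j)|\le1$,
$$\max_j\Big|\frac{t_j}{\kappa\|y_V^*\|}-\rho(v_j)\Big|\le C\sqrt{\frac lm\Big(\frac1{\kappa^2}+1\Big)}\le C\sqrt{\frac{\tilde n\,l}{mN}}.$$
This proves (b). ∎

### S.5 Proof of Theorem 4.1

Replace $X$, $\beta$ and $d_j$ by $X\Sigma^{-1/2}$, $\Sigma^{1/2}\beta$ and $\Sigma^{1/2}d_j$, so that $\Sigma=I_p$. Constants may depend on $K$, $\sigma$ and $t$. Set
$$w=\epsilon-\frac{\sigma^2}My,\qquad \nu^2=\sigma^2-\frac{\sigma^4}M,\qquad \Delta=\sqrt n(\widehat S-\beta),\qquad \zeta=\frac{X^\top w-\mathbb E[X^\top w\mid\beta]}{\sqrt n}.$$
Given $\beta$, the pairs $(y_i,w_i)$ are i.i.d. Gaussian with covariance $\mathrm{diag}(M,\nu^2)$, and
$$\frac{X^\top\epsilon}{\sqrt n}=\frac{\sigma^2}M\Delta+\zeta. \tag{10}$$
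The next lemma says that the data reveal almost nothing about $\zeta$.

**Lemma S.1.** On an extended probability space there is $G^\circ\sim\mathbb G$, independent of $(D,\beta)$, with $\mathbb E\|\zeta-\nu G^\circ\|^2=o(p)$.

*Proof.* Choose an integer $q$ with $b+1=o(q)$ and $q=o(\min\{n,p\})$.

*Step 1: auxiliary traits.* Draw independent copies $(\beta_k,\epsilon_k)_{k\le q}$ of $(\beta,\epsilon)$, independently of $(X,L)$. Define
$$Z_k=(\beta_k,\ \epsilon_k,\ X\beta_k,\ X^\top X\beta_k,\ X^\top\epsilon_k).$$
By the chain rule and data processing,
$$\sum_{k\le q}\mathcal I(L;Z_k\mid Z_{<k})\le\mathcal I(L;X)\le pb.$$
Choose $r\le q$ whose term is at most $pb/q$, and identify $(\beta,\epsilon)$ with $(\beta_r,\epsilon_r)$.

Let $\mathcal F$ be generated by $Z_{<r}$, $\beta$, $\epsilon$, $X\beta$ and $X^\top y$. It lies between $\sigma(Z_{<r})$ and $\sigma(Z_{\le r})$. The chain rule therefore gives
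$$\mathcal I(L;Z_r\mid\mathcal F)\le pb/q. \tag{11}$$

*Step 2: the unrevealed part of $X$.* Define
$$A=\mathrm{span}\{\beta_k:k\le r\},\qquad V=\mathrm{span}\{X\beta_k,\epsilon_k:k<r\},\qquad V'=V+\mathrm{span}\{y\}.$$
Then $\mathcal F$ is generated by $(\beta_k,\epsilon_k)_{k\le r}$, $XP_A$ and $P_{V'}X$. The first two of these determine $V'$. Hence, given $\mathcal F$, the matrix $P_{V'}^\perp XP_A^\perp$ has the law of $P_{V'}^\perp X'P_A^\perp$, where $X'$ is a fresh standard Gaussian matrix.

Put $w'=P_{V'}^\perp w$ and
$$G=P_A^\perp X^\top w'/\|w'\|+P_Ag,$$
where $g\sim\mathbb G$ is independent of everything else. If $w'=0$, put $G=g$. Then $G\sim\mathbb G$ given $\mathcal F$. Also, $G$ is a function of $Z_{\le r}$ and $g$. By (11),
$$\mathbb E\,\mathrm{KL}\big(\mathcal L(G\mid\mathcal F,L)\,\|\,\mathbb G\big)\le pb/q.$$
Apply (F3) conditionally on $(\mathcal F,L)$. It yields $G^\circ\sim\mathbb G$, independent of $(\mathcal F,L)$, with
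$$\mathbb E\|G-G^\circ\|^2\le2pb/q=o(p).$$
Since $(D,\beta)$ is determined by $(\mathcal F,L)$, it remains to prove that $\mathbb E\|\zeta-\nu G\|^2=o(p)$.

*Step 3: the auxiliary traits reveal little.* The subspace $V$ has dimension at most $2q$, and $(X,V)$ is independent of $(\beta,\epsilon)$. Thus $\mathbb E\|P_V\epsilon\|^2\le2q\sigma^2$. By Condition 4.1,
$$\mathbb E\|P_VX\beta\|^2\le\frac Kp\,2q\,\mathbb E\|X\|^2\le\frac{Cq(n+p)}p=o(n).$$
It follows that $\|P_Vy\|^2+\|P_Vw\|^2=o_P(n)$.

Since $\sigma^2\le M=O_P(1)$, the Gram matrix of $P_V^\perp y/\sqrt n$ and $P_V^\perp w/\sqrt n$ is $\mathrm{diag}(M,\nu^2)+o_P(1)$. Therefore $\|w'\|/\sqrt n=\nu+o_P(1)$. As $\nu\le\sigma$,
$$\mathbb E\big(\nu-\|w'\|/\sqrt n\big)_+\to0. \tag{12}$$

The vector $\zeta-P_A^\perp X^\top w'/\sqrt n$ is $\mathcal F$-measurable, so
$$\mathbb E[\zeta^\top G\mid\mathcal F]=(p-\dim A)\|w'\|/\sqrt n.$$
The Gaussian fourth-moment formula gives $\mathbb E[\|\zeta\|^2\mid\beta]\le(p+1)\nu^2$. Expanding the square and using $\dim A\le q$ and (12),
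$$\mathbb E\|\zeta-\nu G\|^2\le(2q+1)\sigma^2+2p\sigma\,\mathbb E\big(\nu-\|w'\|/\sqrt n\big)_+=o(p).\qquad∎$$

*Proof of (4).* The law of $(X,L)$ does not depend on $\beta$. Relative to $\beta=0$, the likelihood of $D$ is
$$e^{n\beta^\top\widehat S/\sigma^2}\,\mathbb E_0\big[e^{-\|X\beta\|^2/(2\sigma^2)}\mid D\big].$$
This is positive and continuously differentiable, with score $\mathbb E[X^\top\epsilon\mid D,\beta]/\sigma^2$. By (10),
$$\dot\ell_D(\beta)-\frac{\sqrt n}M\Delta=\frac{\sqrt n}{\sigma^2}\,\mathbb E[\zeta-\nu G^\circ\mid D,\beta].$$
Now apply Lemma S.1 and Jensen's inequality.

*Proof of (5).* Let $d$ be drawn uniformly from $d_1,\dots,d_p$, independently of everything else. The likelihood ratio in (5) is $\mathbb E[\Lambda\mid D,\beta,d]$, where
$$\Lambda=\exp\Big\{\frac{t\,d^\top X^\top\epsilon}{\sigma^2\sqrt n}-\frac{t^2\|Xd\|^2}{2n\sigma^2}\Big\}.$$
Compare it with
$$\Lambda'=\exp\Big\{\frac{t\,d^\top\Delta}M+\frac{t\nu\,d^\top G^\circ}{\sigma^2}-\frac{t^2\|d\|^2}{2\sigma^2}\Big\}.$$
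Lemma S.1 gives $\mathbb E\{d^\top(\zeta-\nu G^\circ)\}^2\le K^2o(p)/p\to0$. With (10), this shows that $\log\Lambda-\log\Lambda'\to0$ in probability.

Both variables are bounded in $L^2$ for large $n$. Indeed,
$$\mathbb E[\Lambda^2\mid d]=\{1-2t^2\|d\|^2/(n\sigma^2)\}^{-n/2}.$$
Also, given $(\beta,d)$, the variable $d^\top\Delta/M$ is $n^{-1/2}$ times a sum of i.i.d. centered variables with sub-exponential norm at most $CK/\sigma$. Hence $\mathbb E|\Lambda-\Lambda'|\to0$.

Since $\nu^2/\sigma^4-1/\sigma^2=-1/M$,
$$\mathbb E[\Lambda'\mid D,\beta,d]=\exp\Big\{\frac{t\,d^\top\Delta}M-\frac{t^2\|d\|^2}{2M}\Big\}.$$
Taking conditional expectations proves (5). ∎

### S.6 Remaining proofs for Section 4

As above, we may take $\Sigma=I_p$.

*Proposition 4.1.* Let $E$ be an independent matrix of standard Gaussians of the appropriate size.

If $p\le n$, release $L=\check\Sigma=\widehat\Sigma+\varepsilon E/\sqrt n$. The entries of $\widehat\Sigma$ have variance at most $2/n$, so $\mathcal I(X;L)\le\frac{p^2}2\log(1+2\varepsilon^{-2})$. The error equals $\varepsilon^2np\|\beta\|^2$.

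If $p>n$, release $L=X+\varepsilon E$, for which $\mathcal I(X;L)=\frac{np}2\log(1+\varepsilon^{-2})$. With $\check\Sigma=L^\top L/n-\varepsilon^2I_p$,
$$n(\check\Sigma-\widehat\Sigma)=\varepsilon E^\top X+\varepsilon X^\top E+\varepsilon^2(E^\top E-nI_p).$$
Each of these three terms, applied to $\beta$, has mean squared norm at most $\varepsilon^2n(p+1)\|\beta\|^2$. ∎

*Corollary 4.1.* Let $J$ be uniform on $\{1,\dots,p\}$, and put $\Lambda_J=\exp\{t\Delta_J/M-t^2/(2M)\}$. By (5), the average power is $\mathbb E[\phi_J\Lambda_J]+o(1)$. For every $k>0$,
$$\mathbb E[\phi_J\Lambda_J]\le k\alpha+\mathbb E(\Lambda_J-k)_+.$$
Given $(\beta,J)$, the variable $\Delta_J$ is a normalized i.i.d. sum with variance $M+\beta_J^2$ and bounded third moments. Since $\mathbb E\beta_J^2\le K/p$, it converges in law to $N(0,M_0)$. The variables $\Lambda_J$ are bounded in $L^2$.

Take $k$ to be the Neyman–Pearson threshold in the limiting Gaussian shift problem. The right side then converges to the stated power. ∎

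*Corollary 4.2.* The posterior mean $\widehat\beta_D=\mathbb E[\beta\mid D]$ has the smallest risk. By orthogonality, it suffices to show that $\mathbb E\|\widehat\beta_D-\widehat\beta^{(ss)}\|^2=o(p/n)$.

(i) We have $\mathbb E[\|\Delta\|^2\mid\beta]\le(p+1)M$ and $\mathbb E[(M-M_0)^2/M]\le C\,\mathbb E|M-M_0|\to0$. So (4) remains true with $M_0$ in place of $M$.

The measure (6) is $(n/M_0)$-strongly log-concave. The log-density of the true posterior with respect to it has gradient $\dot\ell_D(v)-n(\widehat S-v)/M_0$. The distance between two means is at most the $W_2$ distance. Hence (F3) and (4) give
$$\mathbb E\|\widehat\beta_D-\widehat\beta^{(ss)}\|^2\le(M_0/n)^2\,o(np)=o(p/n).$$

(ii) Given $(D,\beta_{-j})$, the posterior weight of the value $v$ for $\sqrt n\beta_j$ is proportional to $\pi_0(v)$ times the likelihood ratio in (5), with $d_j=e_j$ and $t=v-\sqrt n\beta_j$. Only finitely many values of $t$ occur. For a uniformly chosen $j$, these weights are therefore within $o_P(1)$ of
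$$\pi_0(v)\exp\{(t\Delta_j-t^2/2)/M_0\}.$$
As a function of $v$, this is proportional to $\pi_0(v)\exp\{(v\sqrt n\,\widehat S_j-v^2/2)/M_0\}$, which is the marginal of (6). The weight at $t=0$ is bounded below, so normalizing preserves the approximation. By bounded convergence,
$$\frac np\sum_j\mathbb E\big(\mathbb E[\beta_j\mid D,\beta_{-j}]-\widehat\beta_j^{(ss)}\big)^2\to0.$$
Jensen's inequality, conditionally on $D$, completes the proof. ∎
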